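# Free cell attachments by a change of basis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bubenik computed the loop space homology of a free cell attachment, and its algebra structure when the attachment is semi-inert. His proof rests on Anick's structure theorem for extensions of differential algebras. We give a short proof of the full theorem that replaces Anick's theorem by one change of basis in a free module. Its only algebraic inputs are the Poincaré–Birkhoff–Witt theorem, the Künneth theorem and the spectral sequence of a filtered algebra. We also reprove the companion theorem on Hurewicz images, correcting two of its clauses.

## 1. The theorem

### 1.1. Conventions

The ring $R$ is either $\mathbb F_p$ with $p>3$, or a subring of $\mathbb Q$ containing $1/6$. Its *residue fields* are $R$ itself in the first case, and $\mathbb Q$ and the $\mathbb F_p$ with $1/p\notin R$ in the second.

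Modules are non-negatively graded by *dimension* $|\cdot|$, with the Koszul sign rule. Call a module *admissible* if it is $R$-free, finitely generated in each dimension, and zero in dimension $0$. Submodules of admissible modules are admissible.

Since $6$ is invertible, the only axioms for a Lie algebra are graded antisymmetry and the Jacobi identity. We write $T$, $\mathbb L$, $U$ and $\amalg$ for the tensor algebra, free Lie algebra, enveloping algebra and coproduct. Modules over a Lie algebra $\mathfrak g$ are right modules, with action $[m,x]$. In $\mathfrak g\ltimes\mathbb LM$, the action on $M$ is extended by derivations.

### 1.2. The algebraic statement

Let $L$ be an admissible Lie algebra, $V$ an admissible module, and $d\colon V\to L$ a linear map lowering dimension by one. Form the differential graded Lie algebra
$$\mathcal L=(L\amalg\mathbb LV,\,d),\qquad dL=0 .$$
Give $L$ *weight* $0$ and $V$ weight $1$. Let $\mathcal L_i$ and $H_i$ be the weight $i$ parts of $\mathcal L$ and of its homology $H\mathcal L$. Let $J\subset L$ be the ideal generated by $dV$, and put
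$$Q=L/J=H_0,\qquad G=Q\ltimes\mathbb L(H_1).$$
There is a canonical Lie map $G\to H\mathcal L$, and hence a canonical algebra map $UG\to HU\mathcal L$.

Following [B1], the **free condition** is that $Q$ is $R$-free and that, for every residue field $k$, the ideal $J\otimes k\subset L\otimes k$ is a free Lie algebra. The **semi-inert condition** is that, in addition, $H_1$ is a free $UQ$-module.

Let $A$ be an $R$-free differential graded algebra (dga) with $HA=UL$. Let $B=A\amalg TV$ be an extension in which the differential of each $v\in V$ is a cycle of $A$ representing $dv\in L$. Let $F_nB$ be spanned by the words with at most $n$ letters from $V$. Give $HB$ the induced filtration, which is finite in each dimension.

**Theorem 1** ([B1, Theorem 3.12 and Lemma 3.13]). *Assume the free condition.*

**(a)** *The modules $H_1$, $\operatorname{gr}HB$ and $HB$ are $R$-free, and there are canonical algebra isomorphisms*
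$$UG\cong HU\mathcal L\cong \operatorname{gr}HB .$$

**(b)** *The first isomorphism identifies $G$ with the image of $H\mathcal L\to HU\mathcal L$.*

**(c)** *The following are equivalent:*

1. *$H_1$ is a free $UQ$-module;*
2. *$G=Q\amalg\mathbb LK$ for some $R$-submodule $K\subset H_1$;*
3. *$\operatorname{gr}_1HB$ is a free $\operatorname{gr}_0HB$-bimodule.*

*If they hold, every lift $K'\subset F_1HB$ of $K$ gives an algebra isomorphism $U(Q\amalg\mathbb LK')\cong HB$.*

### 1.3. The topological statement

For a simply connected space $X$, let $L_X$ be the image of the Hurewicz map $h\colon\pi_*(\Omega X)\otimes R\to H_*(\Omega X;R)$. This is a Lie map for the Samelson product and the commutator.

Let $X$ be a simply connected CW complex of finite type such that $H_*(\Omega X;R)$ is $R$-free and $UL_X\to H_*(\Omega X;R)$ is an isomorphism. Let $W=\bigvee_jS^{n_j}$ be simply connected and of finite type, and let $D=\bigvee_jD^{n_j+1}$. Given $f=(\alpha_j)\colon W\to X$, put $Y=X\cup_fD$.

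Define $\mathcal L$ by taking $L=L_X$, giving $V$ a basis $y_j$ with $|y_j|=n_j$, and setting $dy_j=h\hat\alpha_j$, where $\hat\alpha_j$ is the adjoint of $\alpha_j$. The map $f$ is *free*, or *semi-inert*, if $\mathcal L$ satisfies the corresponding condition.

**Theorem 2** ([B1, Theorem A and Theorem 4.3]). *Suppose $f$ is free. Then the image $L^X_Y$ of $L_X\to L_Y$ is $L_X/J$. The algebra $H_*(\Omega Y;R)$ and its associated graded algebra for the Adams–Hilton filtration are $R$-free, and*
$$\operatorname{gr}H_*(\Omega Y;R)\cong U\big(L^X_Y\ltimes\mathbb L(H_1)\big).$$
*If $f$ is semi-inert, then $H_*(\Omega Y;R)\cong U(L_Y^X\amalg\mathbb LK')$ as algebras, for some $K'\subset F_1H_*(\Omega Y;R)$.*

### 1.4. Previous work and what is new

Inert attachments, those for which $H_*(\Omega X)\to H_*(\Omega Y)$ is onto, were studied by Halperin and Lemaire [HL] and by Félix and Thomas [FT2]. The case where $X$ is a wedge of spheres was studied by Anick [A1, A2] and by Félix and Thomas [FT1], among others.

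Theorems 1 and 2 are due to Bubenik [B1, B2]. His is the only proof I know in this generality; the sequel [B3] quotes the result. That proof has five stages.

1. Show that, over a field, the ideal of $UL$ generated by $J$ is a free $UL$-module.
2. Apply Anick's structure theorem [A1, Theorem 3.7], which computes $HU\mathcal L$ and collapses the spectral sequence.
3. Apply [A2, Lemmas 4.1 and 4.3] to compare $UH\mathcal L$ with $HU\mathcal L$ in low weights.
4. Pass to subrings of $\mathbb Q$, using Anick's Hilbert series formula at each prime.
5. Obtain (b) from the rational isomorphism $UH\cong HU$.

**The new contribution is the proof, which uses none of these results.** Its point is that the kernel of $\mathcal L\to Q$ has the form
$$\mathbb L(dC\oplus C\oplus N),\qquad d\colon C\xrightarrow{\ \cong\ }dC,\qquad dN=0 .$$
Its enveloping algebra is the tensor algebra on a chain complex, so its homology can be read off. The computation takes place over $R$ itself. It proves (b) also for $R=\mathbb F_p$, a case not stated in [B1], and it gives Anick's formula in this setting as a consequence.

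The individual devices are classical. Lemma 3 is a form of Lazard elimination. Splitting off a contractible pair $C\oplus dC$ is familiar from minimal models. The module $J/[J,J]$ is central to the inertness criterion of [HL]. Step 3 is the Lie version of a standard argument about Whitehead's crossed modules; see [KL] for crossed modules of Lie algebras.

Sections 2–4 prove Theorems 1 and 2. Section 5 treats Hurewicz images and is not needed for them.

## 2. Preliminaries

We use two textbook theorems.

**PBW** (see [N, Chapter 8]). If a Lie algebra $\mathfrak g$ has an ordered homogeneous $R$-basis, then the ordered monomials in which no odd element is repeated form a basis of $U\mathfrak g$. In particular $\mathfrak g\subset U\mathfrak g$, with $R$-free quotient. For admissible $\mathfrak g$, the Hilbert series of $\mathfrak g$ and $U\mathfrak g$ determine each other.

**Künneth.** For $R$-free complexes with $R$-free homology, homology commutes with tensor products.

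**Lemma 3.** *If $M$ is the free $U\mathfrak g$-module on $Z$, then $\mathfrak g\amalg\mathbb LZ=\mathfrak g\ltimes\mathbb LM$.*

*Proof.* A Lie map out of the right side is a Lie map out of $\mathfrak g$ together with a $\mathfrak g$-equivariant linear map out of $M$. The latter is the same as a linear map out of $Z$. This is the universal property of the left side. ∎

The next lemma is standard over a field. It is all that we need in order to work over subrings of $\mathbb Q$.

**Lemma 4.** *If $Z$ is admissible, so is $\mathbb LZ$. Under the free condition, $J_{ab}=J/[J,J]$ is admissible, and any linear map $Z\to J$ inducing an isomorphism $Z\cong J_{ab}$ extends to an isomorphism $\mathbb LZ\cong J$.*

*Proof.* A finitely generated $R$-module is free if and only if its tensor products with all residue fields have the same vector space dimension. Over a residue field, PBW and $U\mathbb L=T$ show that the Hilbert series of a free Lie algebra and of its space of generators determine each other, by formulas independent of the field. Apply this to
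$$\mathbb LZ\otimes k=\mathbb L(Z\otimes k)\qquad\text{and}\qquad J\otimes k\cong\mathbb L(J_{ab}\otimes k).$$
Since $Z$ and $J$ are $R$-free, so are $\mathbb LZ$ and $J_{ab}$.

If $Z\to J_{ab}$ is an isomorphism, then $\mathbb LZ\to J$ is onto, by induction on dimension. Its source and target are free of the same finite rank in each dimension, so it is bijective. ∎

## 3. Proof of Theorem 1

By Lemma 3, $\mathcal L=L\ltimes\mathbb LM$, where $M=\mathcal L_1=V\otimes UL$. The kernel of $\mathcal L\to Q$ is therefore
$$\mathcal K=J\ltimes\mathbb LM .$$
Lift an ordered basis of $Q$ to $L$, and let $S\subset UL$ be the span of the PBW monomials in the lifts, including $1$. By PBW, the natural maps
$$S\to UQ,\qquad S\otimes UJ\to UL,\qquad U\mathcal K\otimes S\to U\mathcal L\tag{1}$$
are bijective.

### Step 1. Change the basis

By (1), $M$ is the free $UJ$-module on $Z=V\otimes S$. The map $d\colon M\to J$ is $UJ$-linear and onto, so $Z\to J_{ab}$ is onto. Since $J_{ab}$ is $R$-free, we can write $Z=C\oplus Z'$ with $C\to J_{ab}$ bijective. By Lemma 4, $d$ is injective on $C$ and $J=\mathbb L(dC)$.

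It follows that $d(C\otimes UJ)=J$, because $J$ is spanned by the elements
$$[\cdots[dc_1,dc_2],\dots,dc_r]=d\,[\cdots[c_1,dc_2],\dots,dc_r],\qquad c_i\in C.$$
For each element $z$ of a basis of $Z'$, choose $c_z\in C\otimes UJ$ with $dc_z=dz$. Let $N$ be the span of the cycles $z-c_z$.

Replacing each $z$ by $z-c_z$ is a triangular change of $UJ$-basis. Thus $M$ is the free $UJ$-module on $C\oplus N$, and Lemma 3 gives
$$\mathcal K=J\amalg\mathbb L(C\oplus N)=\mathbb L(dC\oplus C\oplus N).\tag{2}$$

### Step 2. Read off the homology

By (2), $U\mathcal K$ is the tensor algebra on the chain complex $dC\oplus C\oplus N$, whose homology is $N$. By Künneth, $HU\mathcal K=TN$. The last map in (1) is an isomorphism of complexes, since $dS=0$. Hence multiplication gives an isomorphism
$$TN\otimes S\xrightarrow{\ \cong\ }HU\mathcal L .\tag{3}$$

### Step 3. Identify $N$ with $H_1$

The map $N\to H_1$ is injective by (3). To see that it is onto, consider the $J$-module $P=M/d\mathcal L_2$. The kernel of $d\colon P\to J$ is $H_1$. Regrade $P$ by $\|a\|=|a|-1$, and define
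$$\{a,b\}=[a,db].$$
Then $d\{a,b\}=[da,db]$. The Leibniz and Jacobi identities in $\mathcal L$ give, in $P$,
$$\{a,b\}+(-1)^{\|a\|\|b\|}\{b,a\}=(-1)^{|a|}d[a,b]=0,$$
$$\{a,\{b,c\}\}=[a,[db,dc]]=\{\{a,b\},c\}-(-1)^{\|b\|\|c\|}\{\{a,c\},b\}.$$
So $P$ is a Lie algebra and $d\colon P\to J$ is a Lie map. Its kernel is central, by the definition of the bracket.

Since $J=\mathbb L(dC)$, the assignment $dc\mapsto c$ extends to a Lie section $s\colon J\to P$ of $d$. The images of $C$ and $N$ generate $P$ as a module over $\mathbb L(dC)$. As $[a,dc]=\{a,c\}$, they also generate it as a Lie algebra. Since $N$ is central, $P=s(J)+N$. Therefore $H_1=\ker d=N$.

### Step 4. Conclude

**(a)** By Step 3, $H_1$ is admissible. So $G$ is admissible, and $UG=T(H_1)\otimes UQ$ by PBW. Under $N\cong H_1$ and $S\cong UQ$, the canonical algebra map $UG\to HU\mathcal L$ becomes (3). It is therefore an isomorphism.

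Now consider the multiplicative spectral sequence of the filtered dga $B$. We have $F_nB/F_{n-1}B=A\otimes(V\otimes A)^{\otimes n}$, with the differential coming from $A$ alone. By Künneth,
$$(E^1,d^1)=(UL\amalg TV,\,d)=U\mathcal L .$$
Thus $E^2=UG$ is generated in weights $0$ and $1$. The differential $d^r$ is a derivation lowering weight by $r$, so by induction it vanishes for all $r\ge2$. Hence $\operatorname{gr}HB=UG$. This is $R$-free, and the filtration is finite in each dimension, so $HB$ is $R$-free.

**(b)** The image contains $G$, and in weight $0$ it equals $Q$. Let $r\colon\mathcal K\to\mathbb LN$ be the retraction that kills $dC\oplus C$ in (2). It commutes with $d$, so $Ur$ induces the inverse of the isomorphism $TN\to HU\mathcal K$. Any cycle $z\in\mathcal L$ of positive weight lies in $\mathcal K$, and is therefore homologous in $U\mathcal K$ to $rz\in\mathbb LN$.

**(c)** Lemma 3 gives $1\Rightarrow2$. If 2 holds, then $\operatorname{gr}HB=UQ\amalg TK$, whose weight one part is $UQ\otimes K\otimes UQ$. This gives 3.

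By PBW, the weight one part of $UG$ is $UQ\otimes H_1$, and $mx=[m,x]\pm xm$ for $m\in H_1$ and $x\in Q$. So $R\otimes_{UQ}\operatorname{gr}_1HB\cong H_1$ as right $UQ$-modules. The functor $R\otimes_{UQ}-$ takes free bimodules to free right modules, which gives $3\Rightarrow1$.

Finally, $F_0HB=UQ$, and $K$ has a lift $K'\subset F_1HB$ because it is $R$-free. Any lift defines a filtered algebra map $UQ\amalg TK'\to HB$. Its associated graded map is the isomorphism $UQ\amalg TK=UG\to\operatorname{gr}HB$ of (a). Hence it is an isomorphism. ∎

**Example.** For $\mathbb{CP}^2$, take $L=\mathbb L(x)$ with $|x|=1$, and $dv=[x,x]$. Then $S=\langle1,x\rangle$, $C=\langle v\rangle$ and $N=\langle[v,x]\rangle$. Formula (3) gives the homology of $\Omega S^5\times S^1$, as it should.

**Remark (Anick's formula).** By Step 1, $V\otimes UQ=M/[M,J]=C\oplus N$. So there is an exact sequence
$$0\to H_1\to V\otimes UQ\xrightarrow{\ d\ }J_{ab}\to0 .$$
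Writing $Z(t)$ for the Hilbert series of $Z$, we get $H_1(t)=V(t)\,UQ(t)-t\,J_{ab}(t)$. We also have $UL(t)=UQ(t)/(1-J_{ab}(t))$ and $HB(t)=UQ(t)/(1-H_1(t))$. Together these give
$$HB(t)^{-1}=(1+t)\,UQ(t)^{-1}-t\,UL(t)^{-1}-V(t).$$

## 4. Proof of Theorem 2

As in [B1], we use the Adams–Hilton construction ([AH]; see also [A3, §8]), in the following form. Loop spaces are Moore loop spaces. Let $\chi_j\in\pi_{n_j}(\Omega Y,\Omega X)$ be adjoint to the characteristic map of the $j$th cell, oriented so that $\partial\chi_j=\hat\alpha_j$.

> There is an $R$-free dga $A$ and a dga quasi-isomorphism $A\to C_*(\Omega X;R)$ which extends to a dga quasi-isomorphism $B=A\amalg TV\to C_*(\Omega Y;R)$. The differential of $y_j$ is a cycle of $A$ representing $h\hat\alpha_j$. The image of $y_j$ represents $h\chi_j\in H_*(\Omega Y,\Omega X;R)$.

The Adams–Hilton filtration is the filtration of $HB=H_*(\Omega Y;R)$ defined in §1.2, and Theorem 1 applies to $B$. The map $HA\to HB$ is the edge map $UL\to UQ=F_0HB$ of the spectral sequence. Since $Q$ embeds in $UQ$, the image of $L_X$ is $Q$. The remaining assertions are parts (a) and (c) of Theorem 1. ∎

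## 5. Hurewicz images

We now treat the companion result [B1, Theorem B and Theorem 5.5]. Keep the hypotheses of Theorem 2. Assume also that there is a Lie map $\sigma\colon L_X\to\pi_*(\Omega X)\otimes R$ with
$$h\sigma=\mathrm{id},\qquad \sigma h\hat\alpha_j=\hat\alpha_j\ \text{ in }\pi_*(\Omega X)\otimes R\ \text{ for all }j.$$
The second condition is what [B1] calls invertibility of the implicit primes. Give $L_Y$ the filtration induced from $H_*(\Omega Y;R)$.

**Theorem 5.**

**(a)** *If $R\subset\mathbb Q$, then $\operatorname{gr}L_Y=G$ and $UL_Y\to H_*(\Omega Y;R)$ is an isomorphism. Localized at $R$, the space $\Omega Y$ is homotopy equivalent to a weak product of spaces $S^{2m-1}$ and $\Omega S^{2m+1}$.*

**(b)** *If moreover $f$ is semi-inert, then*
$$L_Y=L^X_Y\amalg\mathbb LK'\cong G\cong H\mathcal L/\mathrm{torsion}$$
*for some $K'\subset F_1L_Y$, and $h\colon\pi_*(\Omega Y)\otimes R\to L_Y$ has a Lie section.*

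**(c)** *If $R=\mathbb F_p$, then $H_*(\Omega Y;R)$ is generated by $L^X_Y$ and by mod $p$ Hurewicz images, that is, images of the top class under maps $S^{n-1}\cup_pe^n\to\Omega Y$.*

*Proof.* Write $\pi(-)=\pi_*(\Omega-)\otimes R$ and $\mathcal H(-)=H_*(\Omega-;R)$, for spaces and for pairs. The Lie algebra $L=L_X$ acts on absolute homotopy through $\sigma$, and on absolute and relative homology by commutators. Consider the $L$-linear map
$$\rho\colon M\subset H(F_1B/A)\longrightarrow H(B/A)=\mathcal H(Y,X),\qquad \rho y_j=h\chi_j .$$

*Lifting $\rho$ to homotopy.* We construct $\tau\colon M\to\pi(Y,X)$ with
$$\partial\tau=\sigma d,\qquad h\tau=\rho.\tag{4}$$
Let $g\colon(X\vee D,X\vee W)\to(Y,X)$ be given by the identity of $X$ and the characteristic maps. The inclusion $X\to X\vee D$ is a homotopy equivalence. So the long exact sequences of the pair $(X\vee D,X\vee W)$, after looping, break into split short exact sequences. Thus $\partial$ is injective on $\mathcal H(X\vee D,X\vee W)$, and it identifies $\pi(X\vee D,X\vee W)$ with the Lie ideal
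$$I=\ker\big(\pi(X\vee W)\to\pi(X\vee D)\big).$$

Since $M$ is $UL$-free on the $y_j$, there is an $L$-linear map $\lambda\colon M\to I$ sending $y_j$ to the adjoint of the inclusion of $S^{n_j}$. Put $\tau=g_*\partial^{-1}\lambda$.

Both $\partial\tau=g_*\lambda$ and $h\tau=g_*\partial^{-1}h\lambda$ are $L$-linear. Indeed, $h$ and $g_*$ preserve brackets, and in homology $\partial$ and $g_*$ are $\mathcal H(X)$-bimodule maps. On $y_j$ these two maps take the values $\hat\alpha_j=\sigma dy_j$ and $h\chi_j=\rho y_j$. This proves (4).

*Realizing $H_1$.* Let $q\colon\mathcal H(Y)\to\mathcal H(Y,X)$ be the natural map. Its kernel is $F_0HB$. A cycle $z\in M$ is a $d^1$-cycle in $H(F_1B/A)$, so it is represented by a cycle of $F_1B$. The class $w\in F_1HB$ of that cycle projects to $[z]\in\operatorname{gr}_1HB$ and satisfies $qw=\rho z$. Hence *every* $u\in\mathcal H(Y)$ with $qu=\rho z$ lies in $F_1HB$ and projects to $[z]$. By (4), $\partial\tau z=0$.

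Suppose $R\subset\mathbb Q$. Then the homotopy sequence tensored with $R$ is exact, so $\tau z$ comes from some $\omega\in\pi(Y)$. By (4), we may take $u=h\omega\in L_Y$.

Suppose $R=\mathbb F_p$. Then $\tau z$ is represented by a map $(D^n,S^{n-1})\to(\Omega Y,\Omega X)$ whose boundary is divisible by $p$. After a homotopy, it factors through the pair $(S^{n-1}\cup_pe^n,S^{n-1})$. We may take $u$ to be the image of the top class. Since $Q$ and $H_1$ generate $\operatorname{gr}HB$, this proves (c).

*Proof of (a).* The Lie subalgebra $\operatorname{gr}L_Y\subset UG$ contains $Q$ and $H_1$, and hence contains $G$. The Milnor–Moore theorem [MM] says that $U(\pi_*(\Omega Y)\otimes\mathbb Q)\cong H_*(\Omega Y;\mathbb Q)$ through the Hurewicz map. By PBW, $L_Y$ and $G$ therefore have the same rank in each dimension. So $\operatorname{gr}L_Y/G$ is a torsion submodule of the free module $UG/G$, and it vanishes.

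Lift a basis of $G$, homogeneous in dimension and weight, to a basis of $L_Y$. The PBW monomials in the lifts project to a basis of $\operatorname{gr}HB$, so they form a basis of $HB$. Thus $UL_Y\cong HB$.

The product decomposition follows by the usual Hilton–Serre argument. After scaling by units, each basis element of $L_Y$ is carried by a map $S^n\to\Omega Y$. For even $n$, extend this to a loop map $\Omega S^{n+1}\to\Omega Y$. Multiply all these maps in order. The resulting map from the weak product takes the standard homology basis to the PBW basis. It is an $R$-homology isomorphism of simple spaces, and hence an equivalence after localization.

*Proof of (b).* By (a), we may choose $K'\subset F_1L_Y$. The Lie map $Q\amalg\mathbb LK'\to L_Y$ induces the isomorphism $G\to\operatorname{gr}L_Y$, so it is an isomorphism.

The composite $L\xrightarrow{\sigma}\pi(X)\to\pi(Y)$ kills each $dy_j$, so it factors through $Q$. Extend it to $Q\amalg\mathbb LK'$ by sending a basis of $K'$ to Hurewicz preimages. This is a Lie section of $h$.

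Finally, use (2) to define a derivation $\delta$ of $\mathcal K$ by $\delta(dc)=c$ and $\delta(C\oplus N)=0$. The brackets with exactly $m$ letters from $dC\oplus C$ span a subcomplex, on which $d\delta+\delta d=m$. For $m>0$ its homology is therefore torsion. Hence $H\mathcal L$ is the direct sum of $G$ and its torsion submodule. ∎

### Two corrections

Theorem 5 differs from the statement in the arXiv version of [B1] in two places. Both changes are necessary, and neither affects Theorems 1 and 2.

**Over $\mathbb F_p$, ordinary Hurewicz images need not generate.** Take $X=W=S^3$ and $f$ of degree $p$. Then $L_X$ is spanned by a class $x$ of dimension $2$, the section $\sigma$ exists, $\hat\alpha=0$ in $\pi_*(\Omega X)\otimes\mathbb F_p$, and $J=0$. So all the hypotheses hold.

The integral Adams–Hilton model of $Y$ is $T(x,y)$ with $dy=px$. Thus $H_1(\Omega Y;\mathbb Z)=H_3(\Omega Y;\mathbb Z)=0$, and $UL_Y$ vanishes in dimension $3$. But $H_3(\Omega Y;\mathbb F_p)\ne0$.

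**The isomorphism $L_Y\cong H\mathcal L$ holds in general only modulo torsion.** Take $R=\mathbb Z[1/6]$ and let $f$ be the identity of $S^2$. All the hypotheses of (b) hold. Here $L_Y=0$, and $\mathcal L=\mathbb L(x,y)$ with $|y|=2$ and $dy=x$.

Modulo $5$ we have $(\operatorname{ad}y)^4x=d(y^5)\neq0$ in $T(x,y)$, so this element is a nonzero cycle of $\mathcal L\otimes\mathbb F_5$. It is one of the cycles of Cohen, Moore and Neisendorfer [CMN]. A Lie element bounding it would have weight $5$ and dimension $10$, so it would involve only $y$. It would then be zero, because $[y,y]=0$. Hence $H(\mathcal L\otimes\mathbb F_5)\ne0$, and so $H\mathcal L\neq0$.

We have also read the expression $H_0\amalg\mathbb L(H_1)$ in [B1, Theorem B] as a misprint for $H_0\ltimes\mathbb L(H_1)$.
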